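# The Capacity Region of the Gaussian Z-Interference Channel to Within 1/60 Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity region of the real Gaussian Z-interference channel (Z-IC) is determined to within 1/60 bit per channel use, for every cross gain and every pair of powers. The gap affects only one user, and it vanishes as the received power at the interfered receiver grows. The result rests on an exact entropy inequality. Costa, Nair, Ng and Wang conjectured that Gaussian inputs maximize a combination of three entropies that governs the Z-IC, and Liu disproved this. We prove that Gaussian inputs are optimal, in every dimension and for all noise levels and weights, once both inputs are charged a linear price for power. This gives a single-letter outer bound that differs from the Gaussian Han–Kobayashi region only in the position of one expectation. The main tool is a decomposition of any two random vectors in convex order into orthogonal components that behave like dilated Gaussian coordinates.

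## I. Introduction

Much of what is known about the Gaussian interference channel (IC) comes from approximations. Han–Kobayashi (HK) coding [3] with Gaussian inputs is within half a bit per real dimension of capacity [1], and it achieves the generalized degrees of freedom region of the MIMO IC [2]. These results identify the right scheme at high signal-to-noise ratio. At moderate ratios, however, half a bit is comparable to the rates themselves.

The simplest unsolved case is the Z-IC with weak interference [4], [5]. Its sum capacity is known [4], [8], and its other corner point was established in [9]. Further outer bounds appear in [10]–[12]. The best known inner bound is Gaussian HK coding with power control, whose time-sharing structure ("noisebergs") was described in [6], [7]. To our knowledge, no published result improves on the half-bit gap uniformly in the parameters.

The obstacle is an entropy maximization over two independent inputs. It was conjectured in [13] that Gaussian inputs solve it under a covariance constraint. Liu [14] disproved this, in part by perturbations related to those of [15], and proposed an amended conjecture for a restricted regime. For the two-sided IC, Gaussian HK coding has recently been shown to be suboptimal [16].

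In this work we solve the maximization exactly when power has a price (Theorem 1). No restriction on the parameters is needed. In particular, the theorem covers low signal-to-interference ratios, where non-Gaussian inputs beat Gaussian ones at fixed power. We deduce an outer bound (Theorem 2) and show that it is within 1/60 bit of the Gaussian HK region (Theorem 3). The two bounds coincide wherever the outer bound needs no time sharing. We do not prove that they coincide everywhere.

Optimal transport was first applied to this channel in [9]. Our proof uses the projection in convex order of Gozlan and Juillet [17], which was connected to entropy in [18]. It also conditions on the faces of a convex function, as in [19], [20]. The decomposition in Lemma 2 refines the displacement-convexity argument behind the HWI inequality [21], and the final step is a semigroup interpolation in the manner of [22].

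Section II gives the model and three lemmas, and Section III contains the main results. Section IV explains the method through an example, Section V discusses its scope, and Section VI concludes. The longer proofs are in the appendices.

*Notations:* Logarithms are natural and $x^+=\max\{x,0\}$. For random vectors, $\langle X,X'\rangle=\mathbb E[X^TX']$ and $\|X\|^2=\langle X,X\rangle$. Differential entropy is $h$, relative entropy is $D$, and $G$ is an independent standard Gaussian vector. We write $X\preceq X'$ (convex order) if $\mathbb E\chi(X)\le\mathbb E\chi(X')$ for all convex $\chi$. Finally,
$$F(z)=-\log(1-z)-z .$$

## II. Channel Model and Preliminaries

### A. The Z-IC

The channel is
$$Y_1=X_1+Z_1,\qquad Y_2=\sqrt a\,X_1+X_2+Z_2 ,$$
with unit-variance noises, average power constraints $P_1,P_2>0$, and $0<a<1$. (For $a\ge1$ the capacity region is known [3].) Its capacity region is denoted by $\mathcal C$. Put
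$$\Delta=1/a-1,\qquad P=P_2/a,\qquad K=1+P_1+P+\Delta .$$
Over a block of length $n$, let $X=X_2/\sqrt a$ and
$$A=X_1+Z_1,\qquad S=A+\sqrt\Delta\,G,\qquad Y=S+X. \tag{1}$$
Given the inputs, $Y$ has the same law as $Y_2/\sqrt a$ [5].

### B. The Gaussian HK region

Define
$$g(v,p)=\tfrac12\log\Big(1+\frac p{v+\Delta}\Big),\qquad \mathcal E(v)=\tfrac12\log\Big(1+\frac\Delta v\Big).$$
In each time-sharing state, user 1 has private power $v-1\ge0$ and common power $c\ge0$, and $X$ has power $p\ge0$. Both receivers first decode the common message. This achieves
$$R_2=\mathbb E\,g(v,p),\qquad R_1+R_2=\mathbb E\big[\tfrac12\log(v+p+c+\Delta)-\mathcal E(v)\big] \tag{2}$$
whenever $\mathbb E(v+c)\le1+P_1$ and $\mathbb Ep\le P$. Let $\mathcal R_G\subseteq\mathcal C$ be the closed convex set of nonnegative rate pairs dominated by such points.

### C. Convex order

We use the following standard facts, for vectors with finite second moments.

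- **(F1)** $X\preceq X'$ if and only if there is a coupling with $\mathbb E[X'|X]=X$ [23].
- **(F2)** A coupling of $U$ and $X$ maximizes $\langle U,X\rangle$ if and only if $U\in\partial f(X)$ for some lower semicontinuous convex $f$. If $X$ has a density, this coupling is unique (the Brenier map) [24, Ch. 6].
- **(F3)** Let $U$ have a density and let $X_0,X_1$ be images of $U$ under Brenier maps. Along $(1-\eta)X_0+\eta X_1$, entropy is concave and relative entropy with respect to a log-concave measure is convex [24, Ch. 9].
- **(F4)** A log-concave probability measure has a density $e^{-V}$, with $V$ convex, on the affine hull of its support [25].

**Lemma 1.** *Let $\gamma$ be a log-concave probability measure with a density on $\mathbb R^d$, and let $f$ be a finite convex function. Almost every conditional measure of $\gamma$ given $\nabla f$ is log-concave.*

*Proof:* See Appendix A.

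Call $S\in\mathbb R^n$ an *$N$-mixture* if $S=X'+\sqrt N\,G$ with $X'$ bounded. Its density $p_S$ is smooth and positive. Moreover, $\log p_S$ has a bounded Hessian and $\log p_S+|x|^2/2N$ is convex. Write $\rho=-\nabla\log p_S(S)$.

**Lemma 2 (Dilation decomposition).** *Let $S$ be an $N$-mixture, and let $Y\succeq S$ have finite second moment and finite entropy. Let $\varphi$ be convex, of at most quadratic growth, with $\mathbb E\varphi(Y)=\mathbb E\varphi(S)$. For every $\epsilon>0$ there are numbers $1=t_0<\dots<t_k$ and $\sigma$-fields*
$$\sigma(\nabla\varphi(S))=\mathcal G_0\subseteq\dots\subseteq\mathcal G_{k+1}=\sigma(S)$$
*such that $w_j=S-\mathbb E[S|\mathcal G_j]$ and $m_j=w_j-w_{j+1}$ satisfy*
$$\|Y\|^2-\|S\|^2\ge\sum_{j=0}^k(t_j^2-1)\|m_j\|^2, \tag{3}$$
$$h(Y)-h(S)\le\sum_{j=0}^k\langle\rho,m_j\rangle\log t_j+\epsilon, \tag{4}$$
$$\langle\rho,w_j\rangle\le\min\{n,\ \|w_j\|^2/N\}\quad\text{for all }j. \tag{5}$$

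*Proof:* See Appendix B.

Let $\mathcal Q_W$ be the set of probability densities $q=e^{\varphi-|x|^2/2W}$ with $\varphi$ convex, and define
$$C(W,S)=\inf_{q\in\mathcal Q_W}D(p_S\|q).$$

**Lemma 3.** *Let $S$ be an $N$-mixture.*

*(a) If $X$ is independent of $S$, then $h(S+X)-h(S)-\|X\|^2/2W\le C(W,S)$.*

*(b) $0\le 2C(W,S)\le nF\big((1-N/W)^+\big)$.*

*(c) The infimum is attained. For a minimizer $q$, the function $\varphi$ and a vector $Y\sim q$ satisfy the hypotheses of Lemma 2, and*
$$C(W,S)=h(Y)-h(S)-(\|Y\|^2-\|S\|^2)/2W .$$

*(d) $C$ is lower semicontinuous along any family in which $W$, $h(S)$ and the values $p_S(x)$ vary continuously.*

*Proof:* See Appendix C.

## III. The Capacity Region of the Z-IC

**Theorem 1 (Gaussian extremality).** *Let $n\ge1$, $\Delta,W>0$ and $u,\lambda\ge0$. For all independent $X_1,X\in\mathbb R^n$ with finite second moments, the vectors in (1) satisfy*
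$$u\Big[h(Y)-h(S)-\frac{\|X\|^2}{2W}\Big]-\big[h(S)-h(A)\big]-\frac\lambda2\|A\|^2\le n\sup_{v\ge1}\mathcal L(v), \tag{6}$$
*where*
$$\mathcal L(v)=\max_{p\ge0}\,u\Big[g(v,p)-\frac p{2W}\Big]-\mathcal E(v)-\frac\lambda2v .$$
*The right side is the supremum of the left side over i.i.d. Gaussian inputs.*

*Proof (Outline):* Lemma 3 bounds the first bracket by $C(W,S)$. We then add the noise $\sqrt\Delta\,G$ gradually, while $u$ and $W$ follow a path that begins at $u=0$. Lemma 2 reduces the derivative along this path to a sum of scalar Gaussian terms, and the path is chosen so that none of them exceeds the term of the Gaussian optimizer. The full proof is in Appendices D and E.

**Theorem 2 (Outer bound).** *Every $(R_1,R_2)\in\mathcal C$ satisfies, for every $u\ge0$,*
$$R_1+(1+u)R_2\le\tfrac12\log K+\Omega(u),\qquad \Omega(u)=\max\ \mathbb E\big[u\,g(v,p)-\mathcal E(v)\big], \tag{7}$$
*where the maximum is over random $v\ge1$, $p\ge0$ with $\mathbb Ev\le1+P_1$ and $\mathbb Ep\le P$.*

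*Proof:* Up to $o(n)$, Fano's inequality gives $nR_1\le h(A)-h(Z_1)$ and $nR_2\le h(Y)-h(S)$. Also $h(Y)-h(Z_1)\le\frac n2\log K$. Hence, up to $o(n)$,
$$n\big(R_1+(1+u)R_2\big)\le\tfrac n2\log K+u[h(Y)-h(S)]-[h(S)-h(A)].$$
The maximum in (7) is attained, because the feasible laws are weakly compact and the objective grows sublinearly. For $u>0$, Lagrange duality gives $\lambda\ge0$ and $W>0$ with
$$\Omega(u)=\sup\mathcal L+\frac{uP}{2W}+\frac\lambda2(1+P_1).$$
(The multiplier $u/2W$ is positive because $g$ is unbounded in $p$.) Now apply (6). The case $u=0$ follows by letting $u\to0$. ∎

Comparison of (7) with (2) shows that the outer bound merely replaces $\mathbb E\log(v+p+c+\Delta)$ by the logarithm of the expectation.

**Theorem 3 (Main result).** *If $(R_1,R_2)\in\mathcal C$, then $(R_1,(R_2-\delta)^+)\in\mathcal R_G$, where*
$$\delta=\min\left\{\frac18\Big(\frac{\sqrt5-1}2\Big)^5,\ \ \frac12\log\Big(1+\frac{1-a}{a(1+P_1)+P_2}\Big)\right\}\ \text{nats}.$$
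*In particular, $\delta<0.0163$ bit $<1/60$ bit.*

*Proof:* The choice $(v,p,c)=(1+P_1,P,0)$ attains (7) at $u=0$ and also maximizes $R_1$. So there is no gap for $R_1+\beta R_2$ when $\beta\le1$. By convexity of $\mathcal R_G$, it suffices to attain (7) to within $(1+u)\delta$ for each $u>0$.

Take the multipliers from the previous proof. An optimal law in (7) is supported on maximizers of $\mathcal L$, with $p=(W-s)^+$ and $s=v+\Delta$. The function $\mathcal L$ is $C^1$, and
$$2\mathcal L''(v)=\begin{cases}(1+u)/s^2-1/v^2,&s<W,\\ 1/s^2-1/v^2,&s>W.\end{cases} \tag{8}$$
Thus $\mathcal L$ is strictly concave and then possibly convex on $s<W$, and strictly concave on $s>W$. It has at most two maximizers.

If the optimal law is a single point, put the unused power of user 1 into $c$. Then (7) is attained exactly.

Otherwise there is a state with $v+p+\Delta=W$, of probability $\vartheta$, and a state with $p=0$ and $v+\Delta=K'\ge W$. Since $\mathcal L$ is not strictly concave, (8) gives
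$$1+u\ge W^2/(W-\Delta)^2. \tag{9}$$
Stationarity in the second state gives $\lambda>0$. Both power constraints are therefore tight, and $K=\vartheta W+(1-\vartheta)K'$.

Now take $c=K-W$ in the first state, and $(v,p,c)=(K-\Delta,0,0)$ in the second. This scheme is feasible and has received power $K$ in both states. It falls short of (7) by
$$\mathrm{loss}=(1-\vartheta)\big[\mathcal E(K-\Delta)-\mathcal E(K'-\Delta)\big].$$
The bound $\mathrm{loss}\le\mathcal E(K-\Delta)$ gives the second term of $\delta$.

For the first term, put $x=\Delta/W$ and $y=K'/W$. For $s\ge W$ we have $-\mathcal E'(s-\Delta)\le\Delta/(2(1-x)s^2)$. Hence
$$\mathrm{loss}\le\frac{x}{2(1-x)}\cdot\frac{\vartheta(1-\vartheta)(y-1)}{y(\vartheta+(1-\vartheta)y)}\le\frac x{2(1-x)}\cdot\frac{\sqrt y-1}{y(\sqrt y+1)},$$
where we used $\frac1{1-\vartheta}+\frac y\vartheta\ge(1+\sqrt y)^2$. The last fraction is largest at $\sqrt y=(1+\sqrt5)/2$, where it equals $((\sqrt5-1)/2)^5$. Dividing by (9) and using $x(1-x)\le1/4$ completes the proof. ∎

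**Corollary 1.** *The distance between $\mathcal C$ and $\mathcal R_G$ tends to zero as $aP_1+P_2\to\infty$, uniformly in the other parameters.*

**Corollary 2 (Exact boundary points).** *Let $1\le v\le1+P_1$ and $x=P/(v+\Delta)$. If*
$$\frac{(1+x)\log(1+x)}x-1\ge\frac v\Delta\log\Big(1+\frac\Delta v\Big),$$
*then the point (2) with the single state $(v,P,1+P_1-v)$ lies on the boundary of $\mathcal C$.*

*Proof:* Take $\lambda=0$, $W=v+\Delta+P$ and $u=\Delta(1+x)/(vx)$. Then $\mathcal L'(v)=0$, and the hypothesis says that $\mathcal L(v)\ge0$. Since $\mathcal L<0$ on $s\ge W$, the shape (8) forces $v$ to be a global maximizer. So the point attains (7). ∎

**Remark 1.** A complex Z-IC amounts to two uses of a real one, so its gap is below 1/30 bit.

## IV. How Does the Convex Order Produce Gaussian Time Sharing?

**Example 1.** Let $S$ and $Y$ be centered Gaussian vectors with independent coordinates, and take $\varphi=0$. Suppose that block $j$ has $n_j$ coordinates, of variance $s_j$ in $S$ and $t_j^2s_j$ in $Y$. Let the $\sigma$-fields reveal the blocks in increasing order of $t_j$. Then $m_j$ is block $j$ of $S$, with $\langle\rho,m_j\rangle=n_j$ and $\|m_j\|^2=n_js_j$. Both (3) and (4) hold with equality and $\epsilon=0$.

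Lemma 2 says that every pair in convex order obeys the same accounting. The martingale difference $m_j$ acts as a time slot of length $\langle\rho,m_j\rangle$. The slots are orthogonal, so they share the Fisher information of $S$:
$$\|\rho\|^2\ge\sum_j\langle\rho,m_j\rangle^2/\|m_j\|^2 .$$
The two bounds in (5) say, cumulatively, that the slots fit into the block and that their variances are at least the noise variance. No single-letterization is involved.

## V. Further Insights

### A. Prices versus constraints

The counterexamples of [14] are consistent with Theorem 1. At fixed power, non-Gaussian inputs can exceed the Gaussian value of the entropy functional. Theorem 1 shows that they never exceed its concave envelope in the two powers.

### B. What remains open

A gap can occur only at slopes for which the optimizer in (7) uses two states. There the bound $h(Y)-h(Z_1)\le\frac n2\log K$ ignores that the two states have different received powers. Whether $\mathcal C=\mathcal R_G$ at these slopes is not settled here, and neither is the exact slope at Costa's corner point for all parameters.

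## VI. Conclusion

With linear prices on power, Gaussian inputs maximize the entropy functional of the Z-IC for all parameters and block lengths. Consequently, no coding scheme can improve on Gaussian HK coding with power control by as much as 1/60 bit on this channel, and any possible improvement vanishes as the interference power grows.

## Appendix A: Proof of Lemma 1

Let $\mu$ be the law of $\nabla f$ under $\gamma$, and let $\gamma_z$ be the conditional measure given $\nabla f=z$. Fix compact sets $A_0,A_1$ and $\eta\in(0,1)$, and put $A_\eta=(1-\eta)A_0+\eta A_1$. Let $\nu$ be $\mu$ conditioned on a bounded set of $z$ on which $\gamma_z(A_0)$ and $\gamma_z(A_1)$ are bounded away from zero. The measures $\pi_i=\int\gamma_z(\cdot|A_i)\,d\nu$, $i=0,1$, satisfy
$$D(\pi_i\|\gamma)=D(\nu\|\mu)-\int\log\gamma_z(A_i)\,d\nu .$$

Smooth $\nu$ by a small Gaussian, map it to $\pi_0$ and $\pi_1$ by Brenier maps, and let the smoothing vanish. A weak limit $(U,X_0,X_1)$ couples $U\sim\nu$ optimally with each $X_i\sim\pi_i$. By (F2), $U=\nabla f(X_0)=\nabla f(X_1)$. By (F3) and lower semicontinuity, $X_\eta=(1-\eta)X_0+\eta X_1$ satisfies
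$$D(X_\eta\|\gamma)\le(1-\eta)D(\pi_0\|\gamma)+\eta D(\pi_1\|\gamma).$$

In particular $X_\eta$ has a density. Since $\partial f^*(U)$ is convex, $U=\nabla f(X_\eta)$. As $X_\eta\in A_\eta$, the chain rule gives
$$D(X_\eta\|\gamma)\ge D(\nu\|\mu)-\int\log\gamma_z(A_\eta)\,d\nu .$$
Since $\nu$ was arbitrary, $\gamma_z(A_\eta)\ge\gamma_z(A_0)^{1-\eta}\gamma_z(A_1)^\eta$ for almost every $z$. Apply this to rational $\eta$ and finite unions of closed dyadic cubes, and approximate compact sets from outside. ∎

**A consequence (gluing).** Suppose that $S$ and $Y$ have finite entropies and second moments, and that $U=\nabla f(S)=\nabla f(Y)$. Take $\gamma=\mathcal N(0,RI)$. By Lemma 1 and (F4), $\gamma_z$ has a density $e^{-V_z}$, with $V_z$ convex, on an affine space $L_z$ that does not depend on $R$. By the chain rule, the conditional laws of $S$ and $Y$ given $U=z$ have finite entropies on $L_z$.

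Let $S'=(1-\eta)S+\eta\hat Y$. Suppose that, conditionally on $U=z$, we have $\hat Y\preceq Y$ and
$$h(S')\ge(1-\eta)h(S)+\eta h(Y) \tag{10}$$
for entropies on $L_z$. *Then (10) holds unconditionally, and $U=\nabla f(S')$.*

Indeed, conditionally, $\mathbb EV_z(S')\le(1-\eta)\mathbb EV_z(S)+\eta\mathbb EV_z(Y)$. Together with (10), this bounds $D(S'\|\gamma_z)$ by the same average of $D(S\|\gamma_z)$ and $D(Y\|\gamma_z)$. The chain rule gives the corresponding bound for $D(\cdot\|\gamma)$. Now let $R\to\infty$.

## Appendix B: Proof of Lemma 2

Fix $t>1$.

*Step 1: one dilation.* Let $S\preceq Y$ be any centered vectors in $\mathbb R^d$ with finite entropies and second moments. The functions of $S$ that are $\preceq Y$ form a closed convex subset of $L^2$. Let $\bar Y$ be the projection of $tS$ onto this set, and put
$$U=tS-\bar Y,\qquad \delta=\bar Y-S=(t-1)S-U .$$
Then $\mathbb E\delta=0$. Since $S$ belongs to the set, $\langle U,\delta\rangle\ge0$.

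For any coupling of $S$ and $Y$, the vector $\mathbb E[Y|S]$ belongs to the set, so $\langle U,Y\rangle\le\langle U,\bar Y\rangle$. By (F1), choose a coupling with $\mathbb E[Y|S]=\bar Y$. It attains equality, so (F2) gives $Y\in\partial f^*(U)$ for a convex $f$. The set $\partial f^*(U)$ is closed and convex, hence it also contains $\bar Y$.

Define $\Theta(x)=(\mathrm{id}+\partial f)^{-1}(tx)$ and $Y^+=(Y+U)/t$. The map $\Theta$ is Lipschitz, with symmetric Jacobian $H$ whose eigenvalues lie in $[0,t]$. Also $tx-\Theta(x)=\nabla\tilde f(x)$ for a finite convex function $\tilde f$. We have shown that
$$\bar Y=\Theta(S),\quad Y=\Theta(Y^+),\quad U=\nabla\tilde f(S)=\nabla\tilde f(Y^+),\quad \mathbb E[Y^+|S]=S .$$
Since $Y$ has a density, $U$ and $Y^+$ are functions of $Y$. As $\Theta$ maps null sets to null sets, $Y^+$ also has a density. The area formula and $Y-\bar Y=t(Y^+-S)$ give
$$h(Y)=h(Y^+)+\mathbb E\log\det H(Y^+), \tag{11}$$
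$$\|Y\|^2-\|S\|^2=2\langle S,\delta\rangle+\|\delta\|^2+t^2\big(\|Y^+\|^2-\|S\|^2\big). \tag{12}$$
Since $\det H\le t^d$, the entropy $h(Y^+)$ is finite.

*Step 2: iteration.* Given $U$, the pair $(S,Y^+)$ is again in convex order, with finite entropies on an affine subspace. Center it and repeat Step 1. After $k$ repetitions we have displacements $\delta_0,\dots,\delta_{k-1}$. Let $\delta_k$ be the displacement of the Brenier map between the last conditional pair. All these objects are uniquely determined and Borel in the conditional laws, so they are measurable.

*Claim.* For $\eta\in(0,1)$ and $c=1+\eta(t-1)$, the vector $\hat Y=S+\sum_{j=0}^kc^j\delta_j$ satisfies $\hat Y\preceq Y$, and $S'=(1-\eta)S+\eta\hat Y$ satisfies (10).

We use induction on $k$, in all dimensions. The case $k=0$ is (F3). For $k\ge1$, apply the claim conditionally on $U$ to $(S,Y^+)$. This gives $\hat Y^+$ and $S''=(1-\eta)S+\eta\hat Y^+$. By gluing,
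$$h(S'')\ge(1-\eta)h(S)+\eta h(Y^+),\qquad U=\nabla\tilde f(S''). \tag{13}$$
Direct substitution shows that
$$\hat Y=\Big(1-\frac ct\Big)\bar Y+\frac ct\,(t\hat Y^+-U),\qquad S'=(1-\eta)S''+\eta\,\Theta(S'').$$
The first identity expresses $\hat Y$ as a convex combination of two vectors $\preceq Y$. Hence $\hat Y\preceq Y$.

Given $U$, we have $S''\preceq Y^+$. Choose a martingale coupling of these two vectors that preserves $U$. On the convex set $\{\nabla\tilde f=z\}$, the function
$$x\mapsto\tilde f(x+\xi)-\tilde f(x)-z^T\xi$$
is convex and lies in $[0,t|\xi|^2/2]$. Apply Jensen's inequality and let $\xi\to0$. Since $\nabla^2\tilde f=tI-H$, this gives $H(S'')\ge\mathbb E[H(Y^+)|S'']$ as matrices.

The map $(1-\eta)\,\mathrm{id}+\eta\Theta$ is bi-Lipschitz, and $\log\det$ is increasing and concave. Therefore
$$h(S')-h(S'')=\mathbb E\log\det\big((1-\eta)I+\eta H(S'')\big)\ge\eta\,\mathbb E\log\det H(Y^+).$$
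With (11) and (13), this proves the claim.

*Step 3: proof of (3) and (4).* Return to the pair in the lemma. Under a martingale coupling, $\mathbb E\varphi(Y)=\mathbb E\varphi(S)$ forces $\nabla\varphi(Y)=\nabla\varphi(S)$. Run Step 2 conditionally on $\mathcal G_0$, and glue once more. Let $U_j$ be the vector $U$ of stage $j$, and put $\mathcal G_{j+1}=\mathcal G_j\vee\sigma(U_j)$ for $j<k$.

For $\xi\in L^2$, Gibbs' inequality gives
$$h(S+\eta\xi)\le-\mathbb E\log p_S(S+\eta\xi)=h(S)+\eta\langle\rho,\xi\rangle+O(\eta^2\|\xi\|^2).$$
Letting $\eta\to0$ in (10), we obtain
$$h(Y)-h(S)\le\Big\langle\rho,\sum_{j=0}^k\delta_j\Big\rangle. \tag{14}$$

For $j<k$, write $\delta_j=(t-1)w_{j+1}+e_j$ with $e_j=(t-1)m_j-U_j$. The $e_j$ are martingale differences. The inequality $\langle U_j,\delta_j\rangle\ge0$ reads $\|e_j\|^2\le(t-1)\langle m_j,e_j\rangle$. Consequently
$$\Big\|\sum_je_j\Big\|\le(t-1)\|S\|,\qquad 2\langle w_j,\delta_j\rangle+\|\delta_j\|^2\ge(t^2-1)\|w_{j+1}\|^2 .$$
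Let $P_0=\|Y\|^2-\|S\|^2$ and $t_j=t^j$. Iterating (12) gives (3). It also gives $\|\delta_k\|^2\le t^{-2k}P_0$, because the Brenier map costs no more than a martingale coupling.

Finally,
$$\sum_{j\le k}\delta_j=\frac{t-1}{\log t}\sum_jm_j\log t_j+\sum_{j<k}e_j+\delta_k ,$$
and $\|\sum_jm_j\log t_j\|^2\le P_0$ by (3). So (14) yields (4) when $t$ is close to 1 and $k$ is then large.

*Step 4: proof of (5).* The function $\chi=|x|^2/2+N\log p_S$ is convex. Hence
$$\langle S-N\rho,w_j\rangle\ge\mathbb E\chi(S)-\mathbb E\chi(S-w_j)\ge0,$$
which is the second bound in (5).

For the first, let $j\le k$ and apply Lemma 1 repeatedly, starting from $\mathcal N(0,RI)$. Given $\mathcal G_j$, the vector $S$ then has density $e^{-\psi-V}$ on an affine space of dimension $d\le n$. Here $V$ is convex and $\psi=-\log p_S-|x|^2/2R$.

Replacing $S$ by $S-\eta w_j$ changes the conditional entropy by $d\log(1-\eta)$ and does not increase $\mathbb EV$. By Gibbs' inequality,
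$$n\log(1-\eta)\le\mathbb E\psi(S-\eta w_j)-\mathbb E\psi(S).$$
Divide by $\eta$, let $\eta\to0$, and then let $R\to\infty$. ∎

## Appendix C: Proof of Lemma 3

(a) We may center $X$. For $q\in\mathcal Q_W$, Gibbs' and Jensen's inequalities give
$$h(S+X)\le-\mathbb E\log q(S+X)\le-\mathbb E\log q(S)+\|X\|^2/2W .$$

(b) The density of $X'+\sqrt{\max\{W,N\}}\,G$ lies in $\mathcal Q_W$, since sums of log-convex functions are log-convex. Now use the convexity of $D$.

(c), (d) Integrating a tangent lower bound on $\varphi$ shows that every $q\in\mathcal Q_W$ satisfies $q\le(2\pi W)^{-n/2}$. Thus $\varphi$ has at most quadratic growth and $\nabla\varphi$ has at most linear growth.

Along a sequence with bounded relative entropy, the convex functions $\varphi$ are locally uniformly bounded. A subsequence therefore converges locally uniformly. Fatou's lemma, applied to $\int q$ and to $-\mathbb E\log q(S)$, gives attainment and (d).

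Let $q$ be a minimizer and $Y\sim q$. For convex Lipschitz $\chi$, replace $\varphi$ by $(1-\epsilon)\varphi+\epsilon\chi$, normalize, and differentiate at $\epsilon=0^+$. This gives
$$\mathbb E(\chi-\varphi)(Y)\ge\mathbb E(\chi-\varphi)(S).$$
The choice $\chi=0$ gives $\mathbb E\varphi(Y)\le\mathbb E\varphi(S)$. Hence $D(q\|\mathcal N(0,WI))<\infty$, so $Y$ has finite second moment and finite entropy. Scaling up $\chi$ gives $S\preceq Y$, and therefore $\mathbb E\varphi(Y)=\mathbb E\varphi(S)$. The formula for $C$ follows. ∎

## Appendix D: Proof of Theorem 1

By truncation and continuity of Gaussian-smoothed entropy [9], we may assume that $X_1$ is bounded. By limits in the parameters, we may assume that $u,\lambda>0$.

*Step 1: normalization.* Define $T>0$ by $\lambda=1/T-1/(T+\Delta)$, and put
$$S_\tau=e^{-\tau/2}A/\sqrt T+\sqrt{1-e^{-\tau}}\,G,\qquad 0\le\tau\le\tau_1=\log(1+\Delta/T).$$
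Then $S_{\tau_1}$ has the law of $S/\sqrt{T+\Delta}$. From now on, $W$ denotes $W/(T+\Delta)$. By continuity we may assume $W\ne1$.

Let $r=\rho-S_\tau$, where $\rho$ now refers to $S_\tau$. By de Bruijn's identity,
$$\Phi(\tau):=2D(S_0\|G)-2D(S_\tau\|G)=\int_0^\tau\|r\|^2\,d\tau' .$$
Moreover, $\Phi(\tau_1)=2[h(S)-h(A)]+\lambda\|A\|^2$ up to an additive constant that does not depend on the inputs.

For Gaussian $A$ of variance $v$, the variance of $S_\tau$ is $s=1-\omega$, where $\omega=\omega_0e^{-\tau}$ and $\omega_0=1-v/T$. In that case $\Phi=n\phi$, with
$$\phi=F(\omega_0)-F(\omega).$$
In general, $S_\tau$ is an $N$-mixture, where $N=N_\tau$ is the value of $s$ for $v=1$. Put $z=1-s/W$. By Lemma 3(a) and scaling, it suffices to prove, at $\tau=\tau_1$,
$$2uC(W,S_\tau)-\Phi\le n\sup_{v\ge1}\big[uF(z^+)-\phi\big]. \tag{15}$$

*Step 2: reductions.* If $T\le1$, then $\|S_\tau\|^2\ge nN\ge n$. Since $\langle r,S_\tau\rangle=n-\|S_\tau\|^2$, Cauchy–Schwarz gives $\|r\|^2\ge n(N-1)^2/N$. Thus $\Phi\ge n\phi$ for $v=1$, and Lemma 3(b) gives (15).

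Let $T>1$. The supremum in (15) is nonnegative, as $v=T$ shows. If $W\le N$, then $C=0$ and (15) is clear. So let $W>N$.

If $u<\inf_{z>0}\phi/F(z)$, increase $u$ to that value. The left side of (15) does not decrease and the right side stays zero. We may therefore assume that the supremum is attained at some $v$ with $z>0$. This $v$ is less than $T$, because the objective is strictly decreasing where $v\ge T$ and $z>0$. Fix it, so that $0<\omega<1$.

Put $\psi=s\,\partial\phi/\partial\omega$, the derivative being taken at fixed $\tau$. The $\omega$-derivative of $uF(z)-\phi$ is $(uz-\psi)/s$. Optimality of $v$ gives $uF(z)\ge\phi$ and $uz\ge\psi$, with equality in the latter if $v>1$. If $v=1$, Lemma 3(b) lets us decrease $u$ in proving that $2uC-\Phi\le n(uF(z)-\phi)$. Hence we may assume
$$u=\max\{\phi/F(z),\ \psi/z\},\qquad\text{with }u=\psi/z\text{ if }v>1. \tag{16}$$

*Step 3: a path of multipliers.* Let $u$ and $W$ depend on $\tau$, with $\dot W=\theta(1-W)$. Define
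$$b=1/W-1,\qquad Q(r,y)=u(r-y)(\theta y-r)-r^2 .$$
For $0<s'\le W$ and $z'=1-s'/W$, set
$$\ell(z')=\dot uF(z')+s'Q(1/s'-1,\,b). \tag{17}$$
Differentiation shows that $\ell(z')$ is the $\tau$-derivative of $uF(z')-\phi$ for the Gaussian input whose current variance is $s'$. For our fixed $v$, put $\Lambda=\ell(z)$.

**Lemma 4.** *There is a piecewise $C^1$ path $(u,W)$ on $(0,\tau_1]$, ending at the given values, such that $u\to0$ as $\tau\to0$ and $z$ stays in a compact subset of $(0,1)$. Along it:*

*(i) $\dot u\ge0$ and $\Lambda\ge0$;*

*(ii) $Q$ is negative semidefinite, $\theta>0$, and $\theta=1$ if $b\le0$;*

*(iii) $\ell(z')\le\Lambda$ whenever $N\le s'\le W$.*

This scalar statement is proved in Appendix E. Along the path, define
$$\mathcal F(\tau)=2uC(W,S_\tau)-\Phi-n\big[uF(z)-\phi\big].$$
By Lemma 3, $\mathcal F$ is lower semicontinuous and tends to 0 as $\tau\to0$. It therefore suffices to show that its upper right Dini derivative $D^+\mathcal F$ is nonpositive.

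*Step 4: differentiation.* Fix $\tau$ and a minimizer $q=e^{\varphi-|x|^2/2W}$. Let $q_\sigma$ be its evolution for time $\sigma$ under the same Ornstein–Uhlenbeck flow. Gaussian averages of log-convex functions are log-convex, so $q_\sigma\in\mathcal Q_{1-e^{-\sigma}(1-W)}$. Hence, at time $\tau+\epsilon$, the density $q_\sigma$ with $\sigma=\int_\tau^{\tau+\epsilon}\theta$ is admissible.

Let $y_\sigma=-\nabla\log q_\sigma(S_\tau)-S_\tau$. Integration by parts gives, for $\sigma>0$,
$$2\partial_\tau D(S_\tau\|q_\sigma)=-\langle r-y_\sigma,r\rangle,\qquad 2\partial_\sigma D(S_\tau\|q_\sigma)=\langle r-y_\sigma,y_\sigma\rangle .$$
As $\sigma\to0$, $y_\sigma$ converges almost everywhere to $y=bS_\tau-\nabla\varphi(S_\tau)$. The convergence is dominated, by the linear growth bound in Appendix C. Extending $Q$ to random vectors through $\langle\cdot,\cdot\rangle$, we obtain
$$D^+\mathcal F\le2\dot uC+Q(r,y)-n\Lambda. \tag{18}$$

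*Step 5: reduction to scalars.* Apply Lemma 2 to $S_\tau$ and $Y\sim q$. Put $d_j=\langle\rho,m_j\rangle$, $\sigma_j=\|m_j\|^2$ and $c=1+u$.

Decompose $r$ and $y$ orthogonally along $L^2(\mathcal G_0)$ and the spaces $L^2(\mathcal G_{j+1})\ominus L^2(\mathcal G_j)$. The first space contributes at most zero to $Q$, by (ii). In the $j$th of the others, the component of $y$ is $b\,m_j$. The component $r_j$ of $r$ satisfies $\langle r_j,m_j\rangle=d_j-\sigma_j$, and hence $\|r_j\|^2\ge(d_j-\sigma_j)^2/\sigma_j$.

Use (3), (4) and Lemma 3(c), and omit terms with $\sigma_j=0$. This gives
$$2\dot uC+Q(r,y)\le\sum_j\Big[\alpha_jd_j-\beta_j\sigma_j-\frac{c\,d_j^2}{\sigma_j}\Big]+2\dot u\epsilon, \tag{19}$$
where
$$\alpha_j=2\dot u\log t_j+2c+u(1+\theta)b,\qquad\beta_j=\dot u\,\frac{t_j^2-1}W+1+u(1+b)(1+\theta b).$$
Both are positive, and $\alpha_j$ is nondecreasing. For every $s'\ge N$,
$$\alpha_j-\beta_js'-\frac c{s'}=\dot u\Big[2\log t_j-\frac{(t_j^2-1)s'}W\Big]+s'Q(1/s'-1,b)\le\Lambda. \tag{20}$$
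Indeed, the bracket is at most $F((1-s'/W)^+)$. So (20) follows from (iii) if $s'\le W$, and from (i) and (ii) otherwise.

Define
$$\Lambda_j=\min\{\Lambda,\alpha_j\},\qquad\tilde\alpha_j=\alpha_j-\Lambda_j,\qquad\lambda_j=(\tilde\alpha_j-2c/N)^+/N .$$
The sequences $\Lambda_j$ and $\lambda_j$ are nonnegative and nondecreasing. Summation by parts and (5) give
$$\sum_j\Lambda_jd_j\le n\Lambda,\qquad \sum_j\lambda_j(\sigma_j-Nd_j)\ge0 .$$
The sum in (19) is therefore at most
$$n\Lambda+\sum_j\Big[(\tilde\alpha_j-N\lambda_j)d_j-(\beta_j-\lambda_j)\sigma_j-\frac{c\,d_j^2}{\sigma_j}\Big].$$
Each bracket is nonpositive, because $(\tilde\alpha_j-N\lambda_j)^2\le4c(\beta_j-\lambda_j)$. This is trivial if $\tilde\alpha_j=0$. Otherwise it is (20) at $s'=\max\{N,2c/\tilde\alpha_j\}$.

Letting $\epsilon\to0$, we get $D^+\mathcal F\le0$ from (18). This proves (15). ∎

## Appendix E: Proof of Lemma 4

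*Step 1: notation.* Substitute $\xi=(x-\omega)/(1-x)$ in $\phi=\int_\omega^{\omega_0}F'(x)\,dx$. With $\xi_0=(\omega_0-\omega)/(1-\omega_0)$, this gives
$$\phi=\int_0^{\xi_0}\frac{\omega+\xi}{(1+\xi)^2}\,d\xi,\qquad\omega\psi=(2-\omega+\bar\xi)\phi, \tag{21}$$
where $\bar\xi$ is the mean of $\xi$ under the normalized integrand. Put
$$M=F(z)/z,\qquad M^*=\phi/\psi=\omega/(2-\omega+\bar\xi).$$
The function $M$ increases from 0 to $\infty$ on $(0,1)$. We keep the formula (16) for $u$ along the whole path. Thus $u=\phi/F(z)$ if $M\le M^*$, and $u=\psi/z$ if $M\ge M^*$. In the first case $\ell(z)=0$, and in the second $\ell'(z)=0$.

With $B=u(\theta-1)b$, equation (17) becomes
$$\ell(z')=\dot uF(z')+Bz'-\mathcal R(z'),\qquad\mathcal R(z')=\frac{uz'^2+(1-s')^2}{s'} .$$
Let $\ell^*$ be the function obtained from the pair $(\dot u^*,B^*)$ that solves $\ell(z)=\ell'(z)=0$. Put
$$\Sigma=z-M(1-z),\quad\Gamma=M(2-z)-z,\quad\Xi=\omega-M(2-\omega),\quad\zeta=\omega-z=sb .$$
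Here $\Sigma>0$, because $M\le z/(2(1-z))$. Also $\Gamma=\sum_{j\ge2}\frac{j-1}{j(j+1)}z^j>0$. Solving the linear system gives
$$sz\Sigma\,\dot u^*=uz^2+2\omega z-\omega^2,\qquad s\Sigma B^*=\omega\Xi-uz\Gamma,\qquad(1+M)\zeta=\Xi+\Gamma. \tag{22}$$

*Step 2: three facts.*

**Fact A.** *$\ell^*\le0$ on $[0,1)$.*

We have
$$-\ell^{*\prime\prime}(z')=\frac{2(1+u)}{W(1-z')^3}-\frac{\dot u^*}{(1-z')^2}.$$
So $-\ell^*$ is strictly concave on a possibly empty initial interval and convex afterwards. It is nonnegative at 0. Its double zero $z$ must therefore lie in the convex part, and the fact follows.

**Fact B.** *If $M\ge M^*$, then $\dot u^*\ge0$.*

By (22), we need $z(\psi+2\omega)\ge\omega^2$. Since
$$z\ge\frac{2M}{1+2M}\ge\frac{2\omega}{2+\omega+\bar\xi},$$
it suffices that $2\psi\ge\omega(\bar\xi-1)$. This is clear if $\bar\xi\le1$. Otherwise $\xi_0>1$, so (21) gives $\phi\ge\omega/2$ and $2\psi\ge1+\bar\xi$.

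**Fact C.** *If $M\le M^*$, then $b>0$ and $-B^*\le2(\kappa-1)b$, where $\kappa=\sqrt{1+u}$.*

The hypothesis says $\Xi\ge M\bar\xi$. By (22) it implies $\zeta>0$, so $b>0$. It also implies $M\le1$, so $z<0.8$. Using (22) and $2\Sigma=z(1+M)-\Gamma$, we find
$$s\Sigma\,\big[B^*+2(\kappa-1)b\big]=(\kappa z+\zeta)\big(\Xi-(\kappa-1)\Gamma\big).$$
So we need $\Xi^2+2\Xi\Gamma\ge u\Gamma^2$.

The integrand in (21) is at most $\omega+\xi$. If $\phi=\omega x+x^2/2$, it follows that $\bar\xi\ge x/2$. Hence $\phi\le2\bar\xi(\omega+\bar\xi)$. With $u=\phi/(Mz)$ and $\bar\xi\le\Xi/M$, it is enough to show
$$\Xi+2\Gamma\ge\frac{2\Gamma^2}{M^2z}\Big(\omega+\frac\Xi M\Big). \tag{23}$$

We use two series comparisons. First, the coefficient of $z^j$ in $M^2$ is at least $4(j-1)/(j+2)^2$, which gives $\Gamma\le\frac23M^2$. Second, the ratios $(j-1)/(j+1)$ of the coefficients of $\Gamma$ and $zM$ increase. So $\Gamma/(zM)$ increases in $z$, and it is below $0.52$ at $z=0.8$. The right side of (23) is therefore at most
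$$\frac{4\Gamma\omega}{3z}+0.7\,\Xi .$$

If $z\ge2/3$, the first term is at most $2\Gamma$. If $z<2/3$, then $M<3/4$, so $M\zeta\le\frac37(\Xi+\Gamma)$. Writing $\omega=z+\zeta$, the first term is then at most $\frac43\Gamma+0.3(\Xi+\Gamma)$. In both cases (23) holds.

*Step 3: the path.* Let $\Pi=e^\tau(W-s)$, so that $\dot\Pi=e^\tau BW/u$. The equation $M=M^*$ defines a curve $\Pi^*(\tau)$, which is positive and continuous on $[0,\tau_1]$. Starting at $\tau_1$, solve backward in time with
$$B=\min\{0,B^*\}\ \text{ if }M<M^*,\qquad B=\max\{0,B^*\}\ \text{ if }M>M^* .$$
Take $\theta=1$ when $B=0$. If the solution meets $\Pi^*$, follow $\Pi^*$ from then on. On that curve $\ell(z)=\ell'(z)=0$, so $B=B^*$.

The equation is locally Lipschitz for $\tau>0$. Going backward, $\Pi$ does not decrease while it is below $\Pi^*$, and does not increase while it is above. So the solution exists on $(0,\tau_1]$, and $z$ stays in a compact subset of $(0,1)$. Since $\phi,\psi\to0$, we have $u\to0$. By (16), the case $M<M^*$ occurs only if $v=1$.

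*Step 4: verification.* We first check (iii) and $\Lambda\ge0$.

- If $M=M^*$, then $\ell=\ell^*$, and Fact A applies.
- If $M<M^*$, then $\Lambda=0$ and $\ell=\ell^*+(B-B^*)\big(z'-zF(z')/F(z)\big)$. Here $B\le B^*$. Since $v=1$, the relevant range is $0\le z'\le z$, where the last factor is nonnegative by convexity of $F$.
- If $M>M^*$, then $\ell=\ell^*+(B-B^*)\big(z'-F(z')/F'(z)\big)$. Here $B\ge B^*$. The last factor is maximal and positive at $z'=z$, so $\ell\le\ell(z)=\Lambda$ and $\Lambda\ge0$.

It remains to check (ii) and $\dot u\ge0$, according to the sign of $B$.

- If $B=0$, then $\theta=1$ and $Q=-u(r-y)^2-r^2$. Also $\dot u$ equals $\mathcal R(z)/F(z)$ or $\mathcal R'(z)/F'(z)$. Both are positive, since $s(1-z)\mathcal R'(z)=uz(2-z)+\omega(2-\omega)$.
- If $B<0$, then $B=B^*$ and $M\le M^*$, so $\dot u=(\mathcal R(z)-Bz)/F(z)>0$. Fact C gives $b>0$ and $0<1-\theta\le2/(1+\kappa)$. This implies $u(1-\theta)^2\le4\theta$, which is the condition for $Q$ to be negative semidefinite.
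- If $B>0$, then $B=B^*$ and $M\ge M^*$, so $\dot u=\dot u^*\ge0$ by Fact B. By (22), $\Xi>0$, hence $b>0$ and $\theta>1$. For $r\le b$, the definition of $Q$ gives $Q(r,b)\le0$. For $r>b$, the same follows from (17) and Fact A. By homogeneity, $Q$ is negative semidefinite. ∎
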